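\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ve}{\varepsilon}
\newcommand{\users}{\mathcal{N}}

\begin{document}

\title{Resource-Aware Cost-Sharing Mechanisms without Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider selfish scheduling games in which every user picks a machine and a cost-sharing mechanism decides what she pays for it. Gkatzelis, Pountourakis and Sgouritsa (EC 2021) designed stable resource-aware mechanisms for such games when the cost functions are bounded or 4-step. Their price of anarchy (PoA) is constant if two of the users are known in advance. If the users arrive independently with known probabilities, their expected PoA is logarithmic in the expected number of users.

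We give one short proof of both results. It describes a stable mechanism that uses no prior information and has a constant PoA for every set of users. No special users and no probabilistic estimates are needed, and the logarithmic bound improves to a constant.
\end{abstract}

\section{Introduction}
We study a system in which each user places one job on one of $m$ machines. The cost of a machine grows with its load and must be paid by the users who chose it. Each user minimizes her own payment, so the rule that sets the payments defines a game. The designer wants a rule that is \emph{stable}, meaning that a pure Nash equilibrium always exists, and that has a low \emph{price of anarchy} (PoA), meaning that the total payment in every equilibrium is close to the optimal cost.

A \emph{resource-aware} rule knows all the machines, but when it charges the users of one machine it does not see who is using the others. Such rules achieve a constant PoA when the cost functions are all convex or all concave, while general cost functions face a lower bound of $\Omega(\sqrt n)$ for $n$ users~\cite{CGS17}. Gkatzelis, Pountourakis and Sgouritsa~\cite{GPS21} handled a wide class of cost functions by giving the mechanism prior information about the users. The information serves to appoint \emph{enforcers}, special users who are given incentives to disrupt inefficient schedules. Much of their proof deals with the uncertain number of enforcers who show up. We show that the proof becomes shorter, and the result stronger, without enforcers.

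\subsection{Our Results}

\paragraph{Cost functions.} We use the two classes of~\cite{GPS21}. A \emph{4-step} function is a step function whose steps have length at least $4$; its jumps may be arbitrary, or even infinite. A \emph{bounded} function satisfies $c(\ell+1)\le\beta\, c(\ell)$ for all $\ell\ge1$, where $\beta$ is a constant.

\paragraph{Games with unknown users.} Our guarantee assumes nothing about who participates.

\medskip
\noindent{\bf Theorem:} There is a stable resource-aware mechanism that uses no prior information and has PoA at most $178$ for 4-step cost functions. For bounded cost functions there is one with PoA at most $178\beta^3$.

\paragraph{Games with known users or stochastic arrivals.} The main theorem of~\cite{GPS21} gives a stable mechanism with expected PoA $O(\log\tilde n)$ under independent arrivals, where $\tilde n$ is the expected number of users (Theorems 9, 12 and 14 of the arXiv version). A companion result gives a constant PoA with two known users (Theorems 7 and 8 there). Both are immediate from the theorem above.

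The original stability proof for stochastic arrivals builds equilibria in seven cases. The PoA is then bounded separately for few and for many enforcers, and the two bounds are balanced through tail estimates. Here there is one protocol, an efficiency argument with two cases, and a stability argument with two cases and a single check of deviations. We have not optimized the constant, and for two known users it is larger than the one implicit in~\cite{GPS21}.

\paragraph{Technical obstacles.} Only a few machines can be heavily overcharged. The users of the other machines pay little, so they may be content on machines that should not be used at all. Instead of sending an enforcer to push them out, we attract them elsewhere. We group the loads of each machine into \emph{blocks}, arrange the blocks in \emph{levels} of doubling cost, and charge most users only a tiny fee that grows with the level. A machine that stops in the middle of a block then attracts users from much higher levels. To make sure that such a machine exists when it is needed, we single out one block per level, its \emph{anchor}, and make finishing an anchor more expensive than starting the next one.

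\subsection{Related Work}
Chen, Roughgarden and Valiant~\cite{CRV10} initiated the design of cost-sharing protocols with a low PoA, and von Falkenhausen and Harks~\cite{vFH13} pursued it for scheduling games. Resource-aware mechanisms were introduced by Christodoulou and Sgouritsa~\cite{CS16}. Christodoulou, Gkatzelis and Sgouritsa~\cite{CGS17} studied them for scheduling, with overcharging. Their lower bound is for the class of all capacitated constant functions, which includes capacities below $4$ and so is not covered by our theorem. Later, Gkatzelis, Kollias, Sgouritsa and Tan~\cite{GKST22} obtained a PoA of $\min\{4(\delta+1),4n\}$ for arbitrary non-decreasing costs, given a prediction of $n$ with error $\delta$. We know of no earlier constant bound without priors for bounded or 4-step costs, and of no other proof of the results of~\cite{GPS21}.

Several of our ingredients come from~\cite{GPS21}. Our target loads are a variant of their \textsc{Delayed-OPT} algorithm, which overlays optimal schedules of doubling cost. We also take from them the high charge for a partly filled segment, the second payer on the first load of a segment, the placement of the payers in the stability proof, and the rounding of bounded functions to 4-step functions. Charging users according to a global ordering is older~\cite{Mou99,CGS17}, and tiny charges also steer users in the Never-Walk-Alone protocol~\cite{CGLS20}. What we add is the use of anchors and increasing fees in place of enforcers, and the small blocks that keep the resulting mechanism stable. Our proofs do not rely on any cited result.

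\section{Preliminaries}
There is a finite set $M$ of machines and a universe $\users=\{1,\dots,|\users|\}$ of users, of whom some $n$ are present. Machine $j$ has a non-decreasing cost function $c_j:\mathbb N\to[0,\infty]$ with $c_j(0)=0$. Each user who is present chooses a machine, and the \emph{load} $\ell_j$ is the number of users on $j$. For a load vector $x$ we write $|x|=\sum_j x_j$ and $C(x)=\sum_j c_j(x_j)$, and we compare vectors coordinatewise. The optimal cost is $\opt(n)=\min\{C(x):|x|=n\}$. We consider feasible games, that is, $\opt(n)<\infty$.

{\bf Resource-Aware Mechanisms.} A mechanism assigns nonnegative \emph{shares} to the users of each machine $j$, with sum at least $c_j(\ell_j)$. It is \emph{resource-aware} if these shares depend only on the machines, their cost functions, and the set of users on $j$.

{\bf Stability and Price of Anarchy.} A schedule is a \emph{pure Nash equilibrium} (PNE) if no user can lower her share by moving to another machine. A mechanism is \emph{stable} if all its games have a PNE. Its PoA is at most $\alpha$ if in every PNE the sum of all shares, including any overcharging, is at most $\alpha\cdot\opt(n)$. For a random set of users, the \emph{expected PoA} is the expectation of the PoA of the resulting game, for the worst choice of machines.

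{\bf Global Ordering.} User $i$ \emph{precedes} user $i'$ if $i<i'$. The first user of a machine in this order is its \emph{head}.

{\bf Cost Functions.} A cost function is \emph{4-step} if the positive integers can be split into intervals of length at least $4$, called steps, on each of which it is constant. Until Section~\ref{sec:priors} all cost functions are 4-step. We scale the costs so that every positive value exceeds $1$. We also set $c_j=\infty$ on the steps that lie entirely above $|\users|$, which affects no game.

\section{Target Loads}\label{sec:targets}
We first define load vectors $L^0\le L^1\le\cdots$ such that $L^k$ costs $O(2^k)$ and holds as many jobs as any schedule of cost $2^k$. For $k\ge0$, let
\[
U^k_j=\max\{\ell: c_j(\ell)\le 2^k\},
\]
and let $x^k$ be a load vector that maximizes $|x|$ subject to $C(x)\le2^k$. Note that $x^k\le U^k$.

Set $L^0=U^0$. For $k\ge1$, list the machines with $L^{k-1}_j<U^k_j$ in non-decreasing order of $c_j(L^{k-1}_j+1)$. Let $a_k$ and $b_k$ be the first and second machines on this list, as far as they exist, and set
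\[
L^k_j=\begin{cases}
U^k_j & \text{if } j\in\{a_k,b_k\},\\
\max\{L^{k-1}_j,\,x^k_j\} & \text{otherwise.}
\end{cases}
\]
We call $k$ \emph{loose} if $L^k\ne U^k$. In particular, $0$ is not loose.

\begin{lemma}\label{lem:targets}
For every $k\ge 0$:
\begin{enumerate}
\item[(a)] $L^k\le U^k$, and each difference $L^{k+1}_j-L^k_j$ is either $0$ or at least $4$.
\item[(b)] $C(L^k)\le 6\cdot2^k$.
\item[(c)] If $\opt(n)\le2^k$, then $n\le|L^k|$.
\item[(d)] If $k$ is loose, then $a_k$, $b_k$ and $a_{k+1}$ exist and are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Induction gives $L^k\le U^k$ and $L^k\le L^{k+1}$. By maximality, each of $U^k_j$ and $x^k_j$ is $0$ or the end of a step of $c_j$. The same is then true of every $L^k_j$, and two distinct such numbers differ by at least $4$.

(b) We have $C(L^0)=0$ and $C(L^k)\le C(L^{k-1})+C(x^k)+2\cdot2^k\le C(L^{k-1})+3\cdot2^k$.

(c) We have $n\le|x^k|$ and $x^k\le L^k$.

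(d) Take $j$ with $L^k_j<U^k_j$. It is on the list for $k$ and was not chosen, so $a_k$ and $b_k$ exist. It is also on the list for $k+1$, and $c_j(L^k_j+1)\le2^k$. For $a_k$ and $b_k$ the corresponding cost exceeds $2^k$, so neither of them is first on that list.
\end{proof}

\section{Resource-Aware Mechanism for Games with Unknown Users}\label{sec:mech}

The protocol needs two further definitions. Neither depends on the users who are present.

{\bf Levels and blocks.} The \emph{level} of load $\ell$ on machine $j$ is the least $k$ with $\ell\le L^k_j$, or $\infty$ if there is none. We partition the loads of positive level into intervals called \emph{blocks}. For each $k\ge1$:
\begin{itemize}
\item the loads of level $k$ on machine $a_k$ form one block, the \emph{anchor} of level $k$;
\item on every other machine, the loads of level $k$ are cut into \emph{small blocks} of length $2$ or $3$.
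\end{itemize}
By Lemma~\ref{lem:targets}(a) this is possible, and every anchor has length at least $4$. The loads of level $\infty$ on a machine form one endless block. If $k$ is loose, the highest block of level $k$ on machine $b_k$ is called the \emph{spare} of level $k$.

{\bf Ranks.} The \emph{rank} $\rho_j(\ell)$ of load $\ell$ on machine $j$ is its level, with the following exceptions.
\begin{itemize}
\item[(R1)] The first load of the anchor of level $k$ has rank $k-1$.
\item[(R2)] If $k$ is loose, the last load of the anchor and the first load of the spare of level $k$ have rank $k+1$.
\end{itemize}

\paragraph{Protocol.} Suppose that machine $j$ has load $\ell\ge1$. Its head is a \emph{payer}. If $\ell$ is the first load of a block, then its second user, if there is one, is also a payer. Each payer is charged the \emph{price}
\[
P_j(\ell)=\begin{cases}
2c_j(\ell) & \text{if $\ell$ has level $0$ or is the last load of a small block,}\\
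2^{\rho_j(\ell)+1} & \text{otherwise.}
\end{cases}
\]
Every other user of $j$ is charged the \emph{fee} $\ve(\rho_j(\ell))$, where $\ve(\rho)=(1-2^{-\rho})/|\users|$.

\medskip
The protocol is resource-aware. Fees are strictly increasing in the rank, and they add up to at most $1$. A load of level $0$ has cost $0$, and a load of level $k\ge1$ has cost in $(1,2^k]$. This gives the following facts.

\begin{observation}\label{obs:prices}
We have $P_j(\ell)\ge c_j(\ell)$, so the cost is covered and the price of a load in a block exceeds every fee. Unless $\ell$ is the first load of an anchor, $P_j(\ell)\ge2c_j(\ell)$. Every share at load $\ell$ is at most $2^{\rho_j(\ell)+1}$, and it is $0$ if $\ell$ has level $0$.
\end{observation}

Call a machine \emph{unfinished} if its load lies in a block and is not the last load of that block. If a user joins an unfinished machine, the new load is not the first of a block. Hence she pays only a fee, provided that the head of that machine precedes her.

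\begin{theorem}\label{thm:poa}
For 4-step cost functions, the PoA of the protocol is at most $178$.
\end{theorem}

\begin{proof}
Fix a PNE with load vector $\ell$, and let $K\ge0$ be least with $\opt(n)\le2^K$. By Lemma~\ref{lem:targets}(c), any $n-1$ users leave some machine $j$ with load below $L^K_j$. So every user has a choice that puts her at a load of level at most $K$, and thus of rank at most $K+1$. If $K=0$, all shares are therefore $0$ and we are done. Otherwise $\opt(n)>2^{K-1}\ge 1$, and
\begin{equation}\label{eq:max}
\text{every share is at most } 2^{K+2}.
\end{equation}
At most one machine is unfinished: if there were two, the later of their heads could join the other machine and trade her price for a fee. We now show that $\ell\le L^{K+2}$.

\paragraph{Case of one unfinished machine $r$.} Its head $h$ pays $2^{\rho_r(\ell_r)+1}$, so $\rho_r(\ell_r)\le K+1$ by~\eqref{eq:max}. Hence $\ell_r$ has level at most $K+2$. Within a block the rank rises by at most one from a load to the next, so also $\rho_r(\ell_r+1)\le K+2$.

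Suppose that some $\ell_j$ has level above $K+2$. Then $j\ne r$, so $\ell_j$ is the last load of a block and has rank above $K+2$. Machine $j$ thus has a second user $i$, and she pays a fee greater than $\ve(K+2)$.
\begin{itemize}
\item If $h$ precedes $i$, then $i$ can move to $r$ and pay a fee of at most $\ve(K+2)$.
\item If $i$ precedes $h$, then $h$ can move to $j$, where two users precede her, and trade her price for a fee.
\end{itemize}
Both moves are profitable, which is a contradiction.

\paragraph{Case of no unfinished machine.} By Observation~\ref{obs:prices}, the head of each nonempty machine $j$ pays at least $2c_j(\ell_j)$. Some machine has positive cost, so the largest share $Q$ exceeds $2$. Choose the integer $k$ with $2^k<Q\le2^{k+1}$. Then $1\le k\le K+1$ and $\ell\le U^k$. It suffices to show that $k$ is not loose, since then $\ell\le L^k$.

Suppose that $k$ is loose, and let $a=a_k$. The last load $U^k_a$ of the anchor of level $k$ has price $2^{k+2}>Q$, so $\ell_a<U^k_a$. Since $a$ is not unfinished, $\ell_a\le L^{k-1}_a$. All loads of $a$ up to $L^{k-1}_a+1$ have rank at most $k-1$. Indeed, (R1) applies to the last of them, and by Lemma~\ref{lem:targets}(d), rule (R2) applies to no load of level $k-1$ on $a$. So every user of $a$ pays at most $2^k$, and so would a user who joined $a$. The user who pays $Q$ is therefore on another machine and gains by moving to $a$, which is a contradiction.

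\paragraph{Total payment.} The prices of the form $2c_j(\ell_j)$ are paid once per machine, and they add up to at most $2C(L^{K+2})\le48\cdot2^K$. Each level has at most one anchor, so the prices at last loads of anchors add up to at most $\sum_{k=1}^{K+2}2^{k+2}<32\cdot2^K$. The only other prices are on the unfinished machine, and by~\eqref{eq:max} they add up to at most $8\cdot2^K$. Together with the fees, the total is at most $89\cdot2^K<178\cdot\opt(n)$.
\end{proof}

\begin{theorem}\label{thm:stable}
For 4-step cost functions, the protocol is stable.
\end{theorem}

\begin{proof}
If $n\le|L^0|$, there is a schedule in which everyone pays $0$, and it is a PNE. Otherwise, by Lemma~\ref{lem:targets}(c), there is $k\ge1$ with $|L^{k-1}|<n\le|L^k|$; in particular $a_k$ exists. We first find a load vector $\ell$ with $|\ell|=n$, a machine $r$ and an integer $\theta$ such that
\begin{itemize}
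\item[(i)] $\ell_r$ lies in an anchor, and $\ell_j+1$ is the first load of a block for every $j\ne r$;
\item[(ii)] $\rho_j(\ell_j)\le\theta\le\rho_j(\ell_j+1)$ for every $j$.
\end{itemize}

\paragraph{Case where $n<|L^k|$ or $k$ is not loose.} Take $r=a_k$ and $\theta=k$. Start from $L^{k-1}$ and add one job to $r$. Then fill the small blocks of level $k$ one at a time, going upwards on each machine, until all are full or too few jobs remain for the next one. Put the remaining jobs on $r$. If some small block of level $k$ stays empty, the anchor receives at most $1+2$ jobs and is not full. Otherwise $\ell_r=L^k_r-(|L^k|-n)$.

Thus (i) holds, $L^{k-1}\le\ell\le L^k$, and the anchor is full only if $k$ is not loose. A load of level at most $k$ has rank above $k$ only by (R2) at level $k$, and no machine stands at such a load. The only load of level at least $k$ with rank below $k$ is the first load of the anchor, which $r$ has already reached. This proves (ii).

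\paragraph{Case where $n=|L^k|$ and $k$ is loose.} Take $r=a_{k+1}$ and $\theta=k+1$. By Lemma~\ref{lem:targets}(d), $r$ exists and differs from $b_k$. Start from $L^k$ and move the two or three jobs of the spare of level $k$ from $b_k$ to $r$. Then (i) holds.

The load $\ell_r$ is neither first nor last in its anchor, so it has rank $k+1$. Every other $\ell_j$ has level at most $k$, and so rank at most $k+1$. On $b_k$, the next load is the first of the spare and has rank $k+1$. Every other next load has level at least $k+1$ and is not the first load of the anchor of level $k+1$, so its rank is at least $k+1$. This proves (ii).

\paragraph{Placing the users.} Blocks have length at least $2$, so by (i) each nonempty machine $j\ne r$ has exactly one payer. Make the earliest users in the global ordering the payers of these machines, and the next one or two users the payers of $r$. Fill the other positions arbitrarily. Then all payers precede all other users.

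By (i), no load $\ell_j+1$ has level $0$ or ends a small block. So by (ii), $P_j(\ell_j+1)\ge2^{\theta+1}$ for every $j$, while every current share is at most $2^{\theta+1}$. Hence nobody gains from a move after which she is a payer. A payer remains a payer wherever she moves: on $r$ she would be the head, and on $j\ne r$ she would be first or second at the first load of a block. Finally, a user who pays a fee both before and after a move does not gain, by (ii). The schedule is therefore a PNE.
\end{proof}

\section{Games with Two Known Users or Stochastic Arrivals}\label{sec:priors}
It remains to round bounded functions as in~\cite{GPS21} and to read off the results of that paper.

\begin{corollary}
Let $\alpha=178$ for 4-step cost functions, and let $\alpha=178\beta^3$ for cost functions with $c(\ell+1)\le\beta\,c(\ell)$ for all $\ell\ge1$. In each case there is a stable resource-aware mechanism with PoA at most $\alpha$ for every set of users. In particular:
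\begin{enumerate}
\item[(a)] its PoA is constant in every class of games with two known users;
\item[(b)] if the users arrive independently, with equal or unequal probabilities, its expected PoA is at most $\alpha$, and hence $O(\log\tilde n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For 4-step functions, use Theorems~\ref{thm:poa} and~\ref{thm:stable}. For bounded functions, run the protocol on the 4-step functions $\tilde c_j(\ell)=c_j(4\lceil\ell/4\rceil)$. Since $c_j\le\tilde c_j\le\beta^3c_j$, the shares cover the true costs, and the optimal cost grows by a factor of at most $\beta^3$. The bound holds for each set of users, so it holds for sets that contain two given users, and in expectation under any distribution.
\end{proof}

\appendix
\section{Additional Discussion}

\paragraph{Type of overcharging.} In~\cite{GPS21}, the total charged on a machine depends on whether enforcers are among its users, and the authors point out that this is more flexible than the overcharging of~\cite{CGS17,CGLS20}. Our protocol does not need that flexibility, because the total charged on a machine is a function of its load.

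\paragraph{Size of the universe.} The results also hold for $\users=\{1,2,\dots\}$. Replace the factor $1/|\users|$ in the fee of user $i$ by $2^{-i}$, and do not truncate the cost functions. Allow infinite entries in $U^k$, $x^k$ and $L^k$, with $c_j(\infty)=\sup_\ell c_j(\ell)$. If some $U^k_j$ is infinite, take $x^k$ to be infinite on one such machine and $0$ elsewhere. Apply (R2) only to loads that exist. The proofs are unchanged, since they only compare fees of the same user, and the second case of Theorem~\ref{thm:stable} arises only when $L^k$ is finite.

\end{document}
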